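\documentclass[prd,aps,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\la}{\lambda}
\newcommand{\vep}{\varepsilon}
\newcommand{\DD}{{\cal D}}
\newcommand{\EE}{{\cal E}}
\newcommand{\FF}{{\cal F}}
\newcommand{\MM}{{\cal M}}
\newcommand{\QQ}{{\cal Q}}
\newcommand{\UU}{{\cal U}}
\newcommand{\XX}{{\cal X}}
\newcommand{\sfa}{{\sf a}}
\newcommand{\sfc}{{\sf c}}
\newcommand{\bk}{{\bf k}}

\begin{document}

\title{Degrees of freedom of the massive graviton on arbitrary backgrounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mass term of ghost-free massive gravity is known for arbitrary background and reference metrics, and it propagates at most five degrees of freedom. In this paper we compute the characteristic determinant of the perturbations in closed form, for all couplings. We show that if the vector modes have positive energy there are only two possibilities: the graviton has exactly five degrees of freedom, or it has four and a partially massless gauge symmetry. A pointwise algebraic criterion decides between them. Away from an explicit discriminant, the symmetry requires $\sqrt{g^{-1}f}$ to be a Codazzi tensor. It is realized on all nondegenerate timelike hypersurfaces of flat five-dimensional space, and in particular on Friedmann universes with a general expansion history.
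\end{abstract}

\maketitle

\section{Introduction}

A graviton mass modifies gravity at large distances, which makes it a candidate for the origin of cosmic acceleration. The mass term is built from the physical metric $g_{\mu\nu}$ and a reference metric $f_{\mu\nu}$. Most choices lead to a sixth, ghostlike degree of freedom~\cite{BD}. The potentials of de Rham, Gabadadze and Tolley (dRGT)~\cite{dRGT} avoid it, whatever the reference metric~\cite{HRS}.

Applications require the perturbations of solutions with $g\neq f$. Guarato and Durrer~\cite{GD} computed the quadratic mass term $\MM^{\mu\nu\alpha\beta}h_{\mu\nu}h_{\alpha\beta}$ for arbitrary $g$ and $f$. They found that it generically departs from the Fierz-Pauli form, and noted that this alone does not settle the fate of the scalar modes. Simpler expressions have since been obtained~\cite{BDvS,BDSvS,CDGM,MV}. It is also known that the constraints leave at most five degrees of freedom, and generically five~\cite{Mir,DMZ,DSWZ,BDvS,BDSvS,MV}.

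This leaves two questions. The first is how these modes propagate. Deser, Sandora, Waldron and Zahariade~\cite{DSWZ} reduced it to a $7\times7$ characteristic matrix, which they evaluated on simple configurations. For a flat reference metric and no cubic mass term, the helicity-2 modes have recently been shown to follow the light cone on every background~\cite{KW,dRKTW}. Reference~\cite{dRKTW} lists the characteristics of the lower helicities as an open problem.

The second question is when there are fewer than five modes. On an Einstein space whose cosmological constant is $3/2$ times the squared graviton mass, a scalar gauge symmetry removes helicity zero and the graviton is partially massless~\cite{DN,Hig}. Bernard, Deffayet, Hinterbichler and von Strauss~\cite{BDHvS} discovered that this can also happen on other backgrounds. They omitted the cubic mass term, required one particular combination of the field equations to vanish identically, and found examples with a covariantly constant Ricci tensor. They left the general solution open.

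Here we address both questions for the full mass term of Ref.~\cite{GD}, in vacuum, with all couplings and any reference metric. We obtain the characteristic determinant in closed form. It contains one function $Z(k)$ which describes the helicity-0 mode. When the vector modes have positive energy, the poles of $Z$ cannot cancel each other. From this we derive a necessary and sufficient condition for a gauge symmetry, with no ansatz for its form or its number of derivatives, and we show that there are exactly five modes whenever the condition fails. We also find partially massless backgrounds which depend on an arbitrary function of four variables.

Section~\ref{s:metric} contains the general results, Sec.~\ref{s:cos} applies them to cosmology, and Sec.~\ref{s:con} gives our conclusions. The longer proofs are in the appendixes.

\noindent
{\bf Notation} The signature is $(-,+,+,+)$. Background quantities carry no bar. $U_n(X)$ is the $n$th elementary symmetric polynomial of the eigenvalues of $X$, and $k^2\equiv g^{\mu\nu}k_\mu k_\nu$. In formulas involving eigenvalues there is no implicit summation, and $a,b,c,d$ are distinct unless stated otherwise.

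\section{Metric perturbations}
\label{s:metric}

\subsection{The mass term and the constraints}

We consider a smooth solution of the theory
\be
L=\frac{M_P^2}{2}\sqrt{-\det g}\,\big[R(g)-U\big],\qquad
U=2\sum_{n=0}^3 b_nU_n(S),\qquad S=\sqrt{g^{-1}f}\,.
\ee
In the notation of Ref.~\cite{GD}, $b_n=-m^2a_n$. The root $S$ is real and symmetric with respect to $g$, but it need not be diagonalizable. As in Refs.~\cite{BDSvS,BDHvS}, its eigenvalues are assumed to satisfy $\la_a\neq0$ and $\la_a+\la_b\neq0$. This is automatic for the principal root, ${\rm Re}\,\la_a>0$.

We use the vierbein formulation~\cite{HR,DMZ,DSWZ}. Let $e^a$ be an orthonormal coframe of $g$, so that $f^a=S^a{}_be^b$ is one of the reference metric. Let $\theta_a$ be four generators which anticommute with each other and with all one-forms, and let $\Omega^{r,s}$ denote the $r$-forms of degree $s$ in $\theta$. We write $X=X^a\theta_a$ for vector-valued forms and $X=\frac12X^{ab}\theta_b\theta_a$ for antisymmetric ones. From now on $e,f\in\Omega^{1,1}$ are the two coframes, $R\in\Omega^{2,2}$ is the curvature, and products are taken in this algebra. Matrices are identified with elements of $\Omega^{1,1}$, and elements of $\Omega^{4,4}$ with functions by setting $e^4=24$. Then $e^{4-n}f^n=n!\,(4-n)!\,U_n(S)$, and $e^2R$ is the Ricci scalar.

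For $Y\in\Omega^{1,1}$ let $\tau_Y$ be the even derivation $\theta_a\mapsto Y_a$. For a vector $\zeta$ let $\partial_\zeta$ be the odd derivation $\theta_a\mapsto\zeta_a$. Both annihilate ordinary forms. The $\tau$'s commute, and $\tau_e,\tau_f$ annihilate $e$ and $f$. The first Bianchi identity reads $\tau_eR=0$. Since $\Omega^{r,5}=0$, these derivations can be moved by parts in any product of degree five in $\theta$.

We define
\begin{align}
P&=\tfrac16(b_0e^3+3b_1e^2f+3b_2ef^2+b_3f^3), &
M&=\partial P/\partial e, & N&=\partial P/\partial f,\nonumber\\
p&=\partial N/\partial e=b_1e+b_2f, & q&=\partial N/\partial f=b_2e+b_3f.
\end{align}
In an eigenframe of $S$, with the commuting elements $\vep_a=e^a\theta_a$ (no sum), one has $M=\sum_{a<b}m_{ab}\vep_a\vep_b$ and $N=\sum_{a<b}n_{ab}\vep_a\vep_b$, where
\be
m_{ab}=b_0+b_1(\la_a+\la_b)+b_2\la_a\la_b,\qquad
n_{ab}=b_1+b_2(\la_a+\la_b)+b_3\la_a\la_b .
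\ee
The coefficient of $\vep_a\vep_b\vep_c$ in $P$ is $m_{ab}+\la_cn_{ab}$. The field equation is $E\equiv eR-P=0$.

We perturb $e\to e+\psi$ at fixed $f$, with $\tau_f\psi=0$, so that $h=\psi+\psi^T$ at first order. The map
\be
\Omega^{0,2}\to\Omega^{2,0},\qquad \Lambda\mapsto F_\Lambda\equiv\tau_e\tau_f\Lambda
\ee
has the eigenvalues $\la_a+\la_b$, up to a sign, and is invertible. The antisymmetric matrices are of the form $\tau_e\Lambda$, so every $h$ corresponds to exactly one $\psi$. The potential changes by $2P\psi+M\psi^2+O(\psi^3)$ and the metric by $\psi+\psi^T+\psi^T\!\cdot\psi$, where the dot is the matrix product. The mass term of Ref.~\cite{GD} is therefore
\be
\MM^{\mu\nu\alpha\beta}h_{\mu\nu}h_{\alpha\beta}=M\psi^2-P\,(\psi^T\!\cdot\psi).
\ee
This type of simplification is known from Refs.~\cite{BDSvS,MV}.

Next we recall the constraints of Ref.~\cite{DSWZ}. Let $D$ be the covariant exterior derivative of $e$ and $K$ the spin connection of $e$ minus that of $f$. Then
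\be
T\equiv Df=\tau_fK,\qquad \tau_eT=0,\qquad DK=R-R_f+K\!\star\!K,
\ee
where $R_f$ is the curvature of $f$ and $(K\!\star\!K)^{ab}=K^a{}_cK^{cb}$. The Bianchi identity gives
\be\label{e:bianchi}
DE=-NT=-\tau_fV,\qquad V\equiv NK .
\ee
Since $\tau_f$ is injective on $\Omega^{3,4}$, the background satisfies $V=0$.

Following Ref.~\cite{DSWZ}, we treat $\psi$, $\chi=\delta K$ and $\rho=\delta R$ as separate variables. They obey
\be\label{e:diff}
D\psi=-\tau_e\chi,\qquad D\chi=\rho,\qquad D\rho=[R,\chi],
\ee
together with the algebraic equations
\begin{subequations}\label{e:alg}
\begin{align}
\tau_f\psi&=0,\label{e:a}\\
\tau_e\tau_f\chi+\tau_\psi T&=0,\label{e:b}\\
\tau_e\rho+\tau_\psi R&=0,\label{e:c}\\
\delta E=e\rho+(R-M)\psi&=0,\label{e:d}\\
\delta V=N\chi+p\psi K&=0,\label{e:e}\\
D\delta V=N\rho+\psi B+\Gamma(\chi)&=0.\label{e:f}
\end{align}
\end{subequations}
Here
\be
B=D(pK)=p(R-R_f+K\!\star\!K)+b_2TK,\qquad \Gamma(\chi)=qT\chi-p(\tau_e\chi)K .
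\ee
The first three of Eqs.~(\ref{e:alg}) hold for every $h$. The fourth is the linearized field equation, and the last two follow from it.

\subsection{The dispersion relation}

A real covector $k\neq0$ is {\em characteristic} at a point if Eqs.~(\ref{e:alg}) have a nonzero solution there with $k\psi=k\chi=k\rho=0$. By Eq.~(\ref{e:diff}), these are the discontinuities which a wave front with normal $k$ can carry. We set $k^\sharp=k^a\theta_a$, $\hat k=kk^\sharp$ and $\zeta=S^{-1}k^\sharp$, so that $\tau_f\zeta=k$.

Two objects enter the result. The first is the Weyl part $W$ of $N$, which has the symmetries of a curvature tensor:
\be\label{e:u}
N=eu+W,\qquad eW=0,\qquad
u=\tfrac12b_1+b_2S+\tfrac12b_3\big[U_1(S)S-S\cdot S-\tfrac13U_2(S)\big].
\ee
It is proportional to $b_3$. We write $\EE^a{}_c=W^{ab}{}_{cd}k_bk^d$.

The second is the linear map $\XX:\Omega^{2,0}\to\Omega^{2,4}$ defined by $\XX F_\Lambda=N\Lambda$. Moving $\tau_e\tau_f$ by parts shows that $F\XX F'=F'\XX F$. It is the constitutive law of a Maxwell theory for the vector modes. In an eigenframe,
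\be\label{e:X}
F\XX F=-\sum_{a<b}\frac{n_{cd}}{\la_a+\la_b}\,F_{ab}F^{ab}.
\ee
The helicity-0 mode polarizes this medium through
\be
J(k)=p\zeta K-\XX\alpha,\qquad \alpha(k)=\partial_\zeta T .
\ee
For covectors $A,A'$ we define $A'^T\QQ A=(kA')\XX(kA)$ and $j\cdot A=(kA)J$. Since $\QQ k=0$, the adjugate of $\QQ$ is $\FF(k)\,k\otimes k$, where $\FF$ is the quartic Fresnel polynomial of the medium~\cite{HO}. Whenever $\FF(k)\neq0$ there is a unique two-form $F(k)$ with
\be\label{e:max}
kF=0,\qquad k(\XX F+J)=0 .
\ee

\begin{theorem}\label{t:disp}
Suppose that $\FF\not\equiv0$ at a point. With $i_\zeta$ the interior product, let
\begin{align}
Z(k)&=Z_0(k)+F(k)J(k)+\frac{\EE_{ab}\EE^{ab}}{k^2},\label{e:Z}\\
Z_0(k)&=Nk\,i_\zeta R+k\zeta B-\hat ku(N+W)-\alpha J .
\end{align}
Then $k^2\FF Z$ is a polynomial, and $k$ is characteristic if and only if
\be
\Delta(k)\equiv(k^2)^2\,\FF(k)\,Z(k)=0 .
\ee
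If $W=0$, and $K=0$ near the point, then $Z=k\zeta\,u(M-R)$.
\end{theorem}

The proof is given in Appendix~\ref{a:disp}. The polynomial $\Delta$ is homogeneous of degree ten unless it vanishes identically. In Eq.~(\ref{e:Z}), $Z_0$ is a quadratic form in $k$, and the other two terms describe the exchange of vector and tensor modes.

\subsection{Five or four degrees of freedom}

We now assume that the vector modes have positive energy:
\begin{itemize}
\item[(H)] In some orthonormal frame, $F\XX F$ is positive on nonzero purely electric two-forms and negative on nonzero purely magnetic ones.
\end{itemize}
By Eq.~(\ref{e:X}), this holds if $S$ has a timelike eigenvector and all $n_{cd}/(\la_a+\la_b)$ are positive. It is an open condition, so it holds near every proportional background with a positive squared Fierz-Pauli mass. It implies $\FF\not\equiv0$. The main consequence of (H), proved in Appendix~\ref{a:poles}, is the following.

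\begin{lemma}\label{l:poles}
If (H) holds at a point and $Z\equiv0$ there, then $W=0$ and $F(k)$ is linear in $k$.
\end{lemma}

By a {\em gauge symmetry} on an open set $\UU$ we mean a linear differential operator $\phi\mapsto h$ of any order, with smooth coefficients, which maps every function $\phi$ to a solution of the linearized equations and does not vanish on any open subset of $\UU$.

\begin{theorem}\label{t:main}
Let (H) hold on $\UU$. The following statements are equivalent.
\begin{itemize}
\item[(i)] There is a gauge symmetry on $\UU$.
\item[(ii)] $Z\equiv0$ at every point of $\UU$.
\item[(iii)] At every point of $\UU$ there are $\sfa\in\Omega^{1,0}$ and $\sfc\in\Omega^{1,4}$ such that
\begin{subequations}\label{e:crit}
\begin{align}
&N=eu,\label{e:P1}\\
&\Gamma(\chi)=\sfa N\chi+\sfc\,\tau_e\tau_f\chi
 &&\text{for all }\chi\in\Omega^{1,2},\label{e:P2}\\
&\psi\big[B+u(M-R)-\sfa pK\big]=\sfc\,\tau_\psi T
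 &&\text{for all }\psi\text{ with }\tau_f\psi=0.\label{e:P3}
\end{align}
\end{subequations}
\end{itemize}
In this case the graviton has four degrees of freedom, and the symmetry is
\be\label{e:gauge}
\delta h_{\mu\nu}=2\nabla_{(\mu}\xi_{\nu)}+2\phi\,u_{\mu\nu},\qquad
\xi=S^{-1}(\nabla\phi+\phi\,\sfa).
\ee
Near every point at which Eqs.~(\ref{e:crit}) have no solution, it has exactly five.
\end{theorem}

To prove that (i) implies (ii), regard $(\psi,\chi,\rho)$ as one differential operator acting on $\phi$. On a dense open subset it has locally constant order and a nonzero principal symbol. The terms of highest order in Eqs.~(\ref{e:diff}) and (\ref{e:alg}) show that this symbol is annihilated by $k$ and solves Eqs.~(\ref{e:alg}). Generic covectors are then characteristic, so $\Delta\equiv0$ on this subset and, by continuity, on all of $\UU$.

Next we show that (ii) and (iii) are equivalent point by point. Let $Z\equiv0$. Lemma~\ref{l:poles} gives Eq.~(\ref{e:P1}). It also shows that $F$ and $\XX F+J$ are linear in $k$. Both are annihilated by $k$, so that $F=k\sfa$ and $\XX F+J=\sfc k$ with $\sfa,\sfc$ independent of $k$. In Appendix~\ref{a:disp} we derive the identity
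\be\label{e:key}
\Gamma(k\Lambda)=F_\Lambda J(k).
\ee
Inserting $J=\sfc k-\XX(k\sfa)$ gives Eq.~(\ref{e:P2}) for $\chi=k\Lambda$, and these elements span $\Omega^{1,2}$.

Once Eqs.~(\ref{e:P1}) and (\ref{e:P2}) hold, $\rho$ and $\chi$ cancel from the following combination of the left-hand sides of Eqs.~(\ref{e:alg}):
\be\label{e:noether}
D\delta V-u\,\delta E-\sfa\,\delta V-\sfc\,(\tau_e\tau_f\chi+\tau_\psi T)
=\psi\big[B+u(M-R)-\sfa pK\big]-\sfc\,\tau_\psi T .
\ee
For generic $k$, Appendix~\ref{a:disp} provides a solution of Eqs.~(\ref{e:a})--(\ref{e:e}) with $\psi=k\zeta$, on which $D\delta V=Z(k)$. Hence the right-hand side of Eq.~(\ref{e:noether}) equals $Z(k)$ for $\psi=k\zeta$. The condition $\tau_f\psi=0$ says that $S\cdot\psi$ is symmetric, so its solutions are spanned by the $k\zeta$. Therefore $Z\equiv0$ is equivalent to Eq.~(\ref{e:P3}).

Finally we assume (iii). The pair $(\sfa,\sfc)$ is unique: the difference of two pairs satisfies $\XX(k\sfa)=\sfc k$, which forces $k\sfa=0$ whenever $\FF(k)\neq0$. As the unique solution of the linear system (\ref{e:P2}), it is smooth. Equation~(\ref{e:noether}) now says that $D\delta V=u\,\delta E+\sfa\,\delta V$ for every $h$. We take $h$ with compact support, multiply by $\phi$ and integrate by parts. With $\tau_f\xi=d\phi+\phi\,\sfa$ and $D\delta E=-\tau_f\delta V$ we obtain
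\be
0=\int\big[(\tau_f\xi)\,\delta V+\phi u\,\delta E\big]=\int(D\xi+\phi u)\,\delta E .
\ee
The operator $h\mapsto\delta E$ is the Hessian of the action at a solution, so it is self-adjoint. It therefore annihilates the perturbation (\ref{e:gauge}), which proves (i). For given smooth $\sfa,\sfc$, this last step does not use (H). The degrees of freedom are counted in Appendix~\ref{a:count}, which completes the proof.

For $b_3=0$ and $\nabla S=0$, Eq.~(\ref{e:gauge}) is the transformation of Ref.~\cite{BDHvS}. Note that the criterion (\ref{e:crit}) is algebraic in $S$, $K$, $R$ and $R_f$.

\subsection{Partially massless backgrounds}

Equation~(\ref{e:P2}) is linear and homogeneous in $(K,\sfa,\sfc)$, and so are the background equations $NK=0$ and $\tau_e\tau_fK=0$. In Appendix~\ref{a:disc} we show that the determinant of this system is, up to a nonzero constant,
\be\label{e:D}
\DD(S)=\prod_{d}\,
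\Theta\big(\gamma_{da}n_{bc},\,\gamma_{db}n_{ca},\,\gamma_{dc}n_{ab}\big)\;
\Theta\big(\gamma_{ad}(\la_b+\la_c),\,\gamma_{bd}(\la_c+\la_a),\,\gamma_{cd}(\la_a+\la_b)\big).
\ee
Here $a,b,c$ are the three indices other than $d$, and
\be
\gamma_{ab}=b_1+b_2(\la_b-\la_a)-b_3\la_a\la_b,\qquad
\Theta(x,y,z)=x^2+y^2+z^2-2(xy+yz+zx).
\ee
The polynomial $\DD$ does not vanish identically unless $b_1=b_2=b_3=0$, as one sees by setting $\la_a=\la_b=\la_c$ in each factor.

If $\DD\neq0$, a gauge symmetry thus requires $K=0$. This is equivalent to $Df=0$, the Codazzi equation for $S$, and it gives $B=0$ and $R=R_f$. Equation~(\ref{e:P3}) becomes $\psi\,u(M-R)=0$. Since $\tau_e$ annihilates $u(M-R)$, only the symmetric part of $\psi$ contributes, and this part is arbitrary. We have shown:

\begin{theorem}\label{t:cod}
A background has the gauge symmetry (\ref{e:gauge}), with $\sfa=0$, if
\be\label{e:cod}
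\nabla_{[\mu}S_{\nu]\rho}=0,\qquad N=eu,\qquad uR=uM .
\ee
Where (H) holds and $\DD\neq0$, these conditions are necessary for any gauge symmetry.
\end{theorem}

The Codazzi equation is much weaker than the condition $\nabla S=0$ imposed in Ref.~\cite{BDHvS}. To see this, take a timelike hypersurface of flat five-dimensional space, with a unit normal of square $\epsilon=\pm1$ and second fundamental form $\Pi$. We call it nondegenerate if $\Pi$ and $-\Pi$ have no common eigenvalue. Its Gauss and Codazzi equations are $R=\epsilon\Pi^2/2$ and $D\Pi=0$. We choose $b_0=b_1=b_3=0$, ${\rm sign}\,b_2=\epsilon$ and $S=\Pi/\sqrt{|b_2|}$. Then $R=b_2f^2/2=M$, $eR=P$ and $u=b_2f$. The field equation and Eqs.~(\ref{e:cod}) hold, and the reference metric has constant curvature $b_2$.

\begin{corollary}\label{c:hyp}
On every nondegenerate timelike hypersurface of flat five-dimensional space, the graviton with this mass term has the gauge symmetry
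\be\label{e:hyp}
\delta h_{\mu\nu}=\nabla_{(\mu}\big[(\Pi^{-1})_{\nu)}{}^\rho\nabla_\rho\phi\big]+\epsilon\,\Pi_{\mu\nu}\phi .
\ee
\end{corollary}

These couplings are those of the candidate for nonlinear partially massless gravity~\cite{dRRP}, which has no nonlinear gauge symmetry~\cite{dRHRT}. Reference~\cite{DSWZ} observed that its scalar constraint is quadratic in $K$, and identified this term as the obstruction. The obstruction does not affect linear perturbations of backgrounds with $K=0$.

In the other direction, Theorems~\ref{t:main} and \ref{t:cod} give the following statements, which we prove in Appendix~\ref{a:disc}.

\begin{corollary}\label{c:rig}
Assume (H).
\begin{enumerate}
\item If $b_3\neq0$, there are exactly five degrees of freedom wherever $S$ does not have three equal eigenvalues.
\item If the reference metric is flat, there is no gauge symmetry on any open set with $\DD\neq0$.
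\item If $b_2=b_3=0$ and $S$ is the principal root, a gauge symmetry exists only on Einstein spaces with $S=-2b_0/(3b_1)$.
\item Let $b_1=b_3=0$, and let $S$ be the principal root, with four distinct eigenvalues and $\DD\neq0$. A gauge symmetry exists if and only if $b_0=0$ and the background is locally one of the hypersurfaces of Corollary~\ref{c:hyp}.
\end{enumerate}
\end{corollary}

The third statement was found in Ref.~\cite{BDHvS} for the particular Noether identity considered there. Appendix~\ref{a:wave} shows that Eqs.~(\ref{e:crit}) also have solutions with $K\neq0$ and $\DD=0$.

\section{Application to cosmology}
\label{s:cos}

\subsection{The dispersion relation}

Let both metrics be of Friedmann-Lema\^{\i}tre form with the same spatial sections, so that $S={\rm diag}(s,r,r,r)$. The physical metric has scale factor $a$, Hubble rate $H$ and spatial curvature $\kappa$. Its sectional curvatures are
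\be
R_s=H^2+\kappa/a^2,\qquad R_t=\ddot a/a .
\ee
We write $n_s=n_{ij}$ and $n_t=n_{0i}$, and likewise $m_s$ and $m_t$. By symmetry $K^{ij}=0$ and $K^{i0}\propto e^i$. For $n_s\neq0$ the constraint $NK=0$ then gives $K=0$. Isotropy gives $W=0$ and $u={\rm diag}(n_t-n_s/2,\,n_s/2,\,n_s/2,\,n_s/2)$. The Friedmann equations are
\be
3R_s=m_s+rn_s,\qquad R_s+2R_t=m_t+rn_t .
\ee
For $k=\omega e^0+\bk$, Theorem~\ref{t:disp} now yields
\be\label{e:Zcos}
Z=\frac{3n_sX}{2s}\,\omega^2-\frac1r\Big[\big(n_t-\tfrac12n_s\big)X+n_sY\Big]|\bk|^2,
\ee
where
\be
X=rn_s-2R_s,\qquad Y=rn_t-R_s-R_t .
\ee
For $n_s,s>0$, the coefficient of $\omega^2$ is positive when $X>0$. This is the generalized Higuchi bound of Fasiello and Tolley~\cite{FT}. From Eq.~(\ref{e:X}), the vector modes have the speed
\be
c_V^2=\frac{n_t(r+s)}{2rn_s},
\ee
which agrees with the isotropic example of Ref.~\cite{dRKTW}.

\subsection{Partially massless cosmological perturbations}

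According to Eq.~(\ref{e:Zcos}) there is a gauge symmetry when $X=Y=0$. Let $a(t)$ be any scale factor with $R_s>0$, and define its effective equation of state $w$ by $R_t=-(1+3w)R_s/2$. We take $b_0=b_1=b_3=0$, $b_2>0$ and
\be
r=\sqrt{R_s/b_2},\qquad s=-\tfrac12(1+3w)\,r .
\ee
Then $n_s=2b_2r$ and $n_t=b_2(r+s)$. The Friedmann equations hold, $d(ar)/dt=s\dot a$ gives $K=0$, and $X=Y=0$. Our assumptions on $S$ exclude only $w=\pm1/3$. The root is principal for $w<-1/3$. Condition (H) holds when $r+s>0$, that is for $w<1/3$.

Every such universe with $w<1/3$ and $w\neq-1/3$ therefore carries a partially massless graviton, with the symmetry (\ref{e:hyp}) for $\Pi=\sqrt{b_2}\,S$. Its four modes have neither ghost nor gradient instabilities at high frequency. The tensor modes travel at the speed of light, and the vector modes at
\be
c_V=\frac{1-3w}{4}.
\ee
For $w=-1$ this is the familiar field on de Sitter space. Reference~\cite{FT} already noted that these couplings saturate the bound $X\geq0$. We see that the helicity-0 mode drops out of the entire quadratic action.

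\section{Conclusions}
\label{s:con}

We have determined what the dRGT mass term propagates on an arbitrary vacuum background whose vector modes have positive energy. The characteristic determinant is $(k^2)^2\FF Z$. Either $Z$ is not identically zero and there are five degrees of freedom, or it vanishes on an open set and there are four, with the gauge symmetry (\ref{e:gauge}). In particular, the kinetic and gradient terms of the helicity-0 mode cannot all disappear from a region without producing an exact symmetry of the quadratic action.

The criterion (\ref{e:crit}) is necessary and sufficient, but we have not listed all its solutions. Corollary~\ref{c:rig} does so only in the cases stated there. We have not treated backgrounds with $\FF\equiv0$ or perturbations of matter, and we make no claim about nonlinear stability or well-posedness.

\appendix

\section{The computation of the dispersion relation}
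\label{a:disp}

Let $k\psi=k\chi=k\rho=0$. Then $\chi=k\Lambda$ with $\Lambda\in\Omega^{0,2}$. Equation~(\ref{e:a}) gives $\psi=\pi k\zeta$ for some number $\pi$, and hence $\tau_\psi=\pi k\partial_\zeta$.

We begin with the vector part. With $F=F_\Lambda+\pi\alpha$, Eqs.~(\ref{e:b}) and (\ref{e:e}) read $kF=0$ and $k(\XX F+\pi J)=0$. Thus
\be\label{e:vec}
F=kA,\qquad \QQ A+\pi j=0 .
\ee
To derive Eq.~(\ref{e:key}), we move first $\tau_f$ and then $\tau_e$ by parts, using $\tau_fK=T$ and $\tau_eT=0$:
\begin{align}
\Gamma(k\Lambda)&=-kqT\Lambda-(\tau_f\zeta)\,p\,(\tau_e\Lambda)K\nonumber\\
&=-kqT\Lambda+\zeta pF_\Lambda K+\zeta p(\tau_e\Lambda)T\nonumber\\
&=F_\Lambda\,p\zeta K-(qk+p\,\tau_e\zeta)\Lambda T .
\end{align}
The last bracket is $-\partial_\zeta N$, and $NT=0$ implies $(\partial_\zeta N)T=-N\alpha$. The second term is therefore $-\alpha N\Lambda=-F_\Lambda\XX\alpha$. This proves Eq.~(\ref{e:key}), which gives $\Gamma(\chi)=j\cdot A-\pi\alpha J$.

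For the tensor part we set $\rho=\pi k\,i_\zeta R+\rho'$. Applying $i_\zeta$ to $\tau_eR=0$ and to $eR=P$ gives
\be\label{e:iR}
\tau_ei_\zeta R=-\partial_\zeta R,\qquad ek\,i_\zeta R+(R-M)k\zeta=\hat kN .
\ee
Equation~(\ref{e:c}) becomes $\tau_e\rho'=0$. So $\rho'$ has the symmetries of a curvature tensor, and $k\rho'=0$ implies $\rho'=\hat k\sigma$ with a symmetric matrix $\sigma$. Equation~(\ref{e:d}) becomes
\be\label{e:ten}
\hat k(e\sigma+\pi N)=0 .
\ee
Let $k^2\neq0$. Multiplication by $\hat k$ then restricts tensors to the three-dimensional space orthogonal to $k$. On this space $\sigma\mapsto e\sigma$ is bijective, so Eq.~(\ref{e:ten}) determines $\hat k\sigma$. Contracting $eW=0$ with $k$ in one form index and one $\theta$ index, and multiplying by $\hat k$, gives $k^2\hat kW=-\hat ke\EE$. Hence
\be
\hat kN=\hat ke\,(u-\EE/k^2),\qquad \hat k\sigma=-\pi\hat k\,(u-\EE/k^2).
\ee
The matrix $\EE$ is transverse and traceless, so that $\hat ke\EE\EE=2k^2U_2(\EE)=-k^2\EE_{ab}\EE^{ab}$. It follows that
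\be
N\rho'=-\pi\hat ke\,(u-\EE/k^2)^2=\pi\Big[-\hat ku(N+W)+\frac{\EE_{ab}\EE^{ab}}{k^2}\Big].
\ee
Collecting the terms of Eq.~(\ref{e:f}) we obtain
\be\label{e:sca}
D\delta V=j\cdot A+\pi\Big(Z_0+\frac{\EE_{ab}\EE^{ab}}{k^2}\Big).
\ee
For $\FF(k)\neq0$ and $\pi=1$, Eq.~(\ref{e:vec}) gives $F=F(k)$, and Eq.~(\ref{e:sca}) equals $Z(k)$.

The covector $A$ is defined up to a multiple of $k$. If $k_a\neq0$ we can set $A_a=0$. The remaining $3\times3$ block of $\QQ$ has the determinant $k_a^2\FF$, and the $4\times4$ system (\ref{e:vec}), (\ref{e:sca}) has the determinant $k_a^2\FF Z$. Thus $k_a^2\FF F$ and $k_a^2k^2\FF Z$ are polynomials for every $a$, and so $\FF F$ and $k^2\FF Z$ are polynomials. This proves Theorem~\ref{t:disp} for $k^2\neq0$.

For $k^2=0$ we have $\Delta=0$, and $k$ is indeed characteristic. With $\psi=\chi=0$, Eq.~(\ref{e:ten}) has two plane-wave solutions, on which Eq.~(\ref{e:f}) imposes only one condition.

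Finally, if $W=0$ and $K=0$ nearby, then $J=B=0$ and $N=eu$. Multiplying the second of Eqs.~(\ref{e:iR}) by $u$ gives $Z=k\zeta\,u(M-R)$.

\section{The poles of $Z$}
\label{a:poles}

Here we prove Lemma~\ref{l:poles}. In the frame of (H) we write $k=\omega e^0+\bk$, fix a real $\bk\neq0$ and set $A_0=0$. The spatial block of $\QQ$ is
\be
\QQ_0=\omega^2C_2+\omega C_1-\nu^T\nu ,
\ee
with real $3\times3$ matrices, $C_1$ symmetric and $C_2$ positive definite. The matrix $\QQ_0/\omega$ is a Schur complement in the symmetric pencil
\be
\omega\begin{pmatrix}C_2&0\\0&1\end{pmatrix}+\begin{pmatrix}C_1&\nu^T\\ \nu&0\end{pmatrix}.
\ee
Its leading matrix is positive, so it can be diagonalized over the reals. There are therefore real numbers $\omega_n$ and real vectors $z_n$, independent of $\omega$, such that
\be
A=-\QQ_0^{-1}j=-\sum_n\frac{z_n\,(z_n\cdot j)}{\omega(\omega-\omega_n)},\qquad
FJ=-\sum_n\frac{(z_n\cdot j)^2}{\omega(\omega-\omega_n)} .
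\ee
With $k^2=|\bk|^2-\omega^2$, the residue of $Z$ at a real $\omega_*\neq0$ is
\be
-\frac1{\omega_*}\Big[\sum_{n:\,\omega_n=\omega_*}(z_n\cdot j)^2+\tfrac12\EE_{ab}\EE^{ab}\Big],
\ee
where the last term is present only if $k$ is null. In that case $\EE_{ab}k^b=0$ shows that $\EE_{ab}\EE^{ab}$ is the sum of the squares of the components of $\EE$ on the two-dimensional screen. All terms in the bracket are thus nonnegative, and $Z\equiv0$ forces each of them to vanish.

The vanishing of the last term makes every null direction a principal null direction of $W$. A nonzero Weyl tensor has at most four, so $W=0$.

The vanishing of the other terms shows that $F$ has no pole at $\omega\neq0$. It has none at $\omega=0$ either, because $\FF(\bk)\neq0$. To see this, let $F$ solve Eq.~(\ref{e:max}) with $k=\bk$ and $J=0$. Its electric and magnetic parts $F_E$ and $F_B$ are both multiples of $\bk$, so $F_E\XX F=F_B\XX F=0$. Subtracting gives $F_E\XX F_E=F_B\XX F_B$, and (H) implies $F=0$.

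Hence $F$ is a polynomial in $\omega$ for every real $\bk\neq0$. The coefficient of $\omega^4$ in $\FF$ is the nonzero constant $\det C_2$. We can therefore divide the polynomial $\FF F$ by $\FF$ with respect to $\omega$, with quotient and remainder polynomial in $k$. The remainder vanishes for all real $\bk\neq0$, hence identically. So $F$ is a polynomial. It is homogeneous of degree one, which completes the proof.

For $b_3=0$ there is no tensor pole. The lemma, and with it Theorem~\ref{t:main}, then also holds if $-\XX$ satisfies (H), as on anti--de Sitter space at the partially massless point.

\section{The number of degrees of freedom}
\label{a:count}

We count degrees of freedom in the usual way, as half the number of free functions in the Cauchy data on a noncharacteristic slice, after constraints and gauge transformations have been removed. We introduce St\"uckelberg fields by
\be
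h_{\mu\nu}=\tilde h_{\mu\nu}+2\nabla_{(\mu}\xi_{\nu)},\qquad \tau_f\xi=A+d\pi .
\ee
The quadratic action now depends on fifteen fields and has five gauge symmetries. Its equations of motion are (\ref{e:d}), (\ref{e:e}) and (\ref{e:f}). The contribution of $\xi$ is
\be
\psi=D\xi+\tau_e\Lambda,\qquad \chi=i_\xi R-D\Lambda,\qquad \rho=D\,i_\xi R-[R,\Lambda],
\ee
where $\tau_f\psi=0$ fixes $F_\Lambda=-dA+\partial_\xi T$. Thus $(\psi,\chi,\rho)$ contain at most two derivatives of $(\tilde h,A,\pi)$. The terms with two derivatives are exactly those parametrized in Appendix~\ref{a:disp}, with $\sigma\propto\tilde h$.

Suppose $Z\not\equiv0$ at a point. We choose a spacelike slice through it with $\Delta(dt)\neq0$, use Gaussian coordinates, and impose $\tilde h_{t\mu}=0=A_t$. The principal parts of $\delta E$ and $\delta V$ are multiples of $k$. Their five components tangent to the slice therefore contain no second time derivatives, and are constraints. They are preserved in time because of $D\delta E=-\tau_f\delta V$ and Eq.~(\ref{e:f}).

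The other ten equations can be solved for the second time derivatives of the ten remaining fields, since $dt$ is not characteristic. In fact their principal determinant is proportional to $\omega^{10}\Delta$: a helicity decomposition gives $\omega^8(k^2)^2$ for the Einstein block, and its Schur complement gives $\omega^2\FF Z$. The residual gauge freedom consists of five functions on the slice. This leaves $20-5-5=10$ free functions, or five degrees of freedom.

If Eqs.~(\ref{e:crit}) hold on an open set, the symmetry (\ref{e:gauge}) allows us to set $\pi=0$, and five gauge symmetries remain. By Eqs.~(\ref{e:ten}) and (\ref{e:vec}), the nine evolution equations can be solved for the second time derivatives whenever $k^2\FF\neq0$ at $k=dt$. The same count gives $18-5-5=8$ functions, or four degrees of freedom.

\section{The computation of $\DD$ and the proof of Corollary~\ref{c:rig}}
\label{a:disc}

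The system for $(K,\sfa,\sfc)$ has 32 equations and 32 unknowns. Its determinant is a polynomial in $S$ which is invariant under complex orthogonal transformations. Matrices with distinct eigenvalues are dense, so it suffices to compute it in a complex orthonormal eigenframe with metric $\delta_{ab}$.

For each $d$, order the other indices cyclically as $(a,b,c)$. The elements $y^d_a=\theta_d\vep_a$ and $x^d_a=e^a\theta_b\theta_c$ form a basis of $\Omega^{1,2}$. Invariance under reflections of the four axes shows that the system splits into eight blocks. Each consists of one triple $y^d$ or $x^d$ and one component of $\sfa$ or $\sfc$. Writing $\Gamma(K,\chi)=q(\tau_fK)\chi-p(\tau_e\chi)K$, we find
\begin{align}
\Gamma(y^d_a,y^d_b)&=\la_d(b_2+b_3\la_c)-(b_1+b_2\la_c)=-\gamma_{dc},\\
\Gamma(x^d_a,x^d_b)&=\la_c(b_2+b_3\la_d)-(b_1+b_2\la_d)=-\gamma_{cd},
\end{align}
and the diagonal entries vanish. The constraints are given by
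\be
Ny^d_a=n_{bc}\,\theta_d\vep_a\vep_b\vep_c,\qquad
\tau_e\tau_fx^d_a=(\la_b+\la_c)\,e^ae^be^c,\qquad
Nx^d_a=\tau_e\tau_fy^d_a=0 .
\ee
Up to signs of rows and columns, each block is a symmetric $4\times4$ matrix with zero diagonal. The determinant of such a matrix $(G_{ij})$ is $\Theta(G_{23}G_{14},G_{31}G_{24},G_{12}G_{34})$. This gives Eq.~(\ref{e:D}).

We turn to the four statements of Corollary~\ref{c:rig}. By the same density argument, formulas for eigenvalues remain valid when $S$ is not diagonalizable.

1. The eigenvalues $w_{ab}=w_{cd}$ of $W$ satisfy $w_{ab}-w_{ac}=\frac12b_3(\la_a-\la_d)(\la_b-\la_c)$. If $W=0$ and $b_3\neq0$, each of the three ways of pairing the $\la_a$ contains an equal pair. Then three of them are equal.

2. A gauge symmetry gives $R=R_f=0$, hence $P=0$ and $uM=0$. Condition (H) makes $\XX$ invertible, so all $n_{ab}$ are nonzero. From $m_{ab}+\la_cn_{ab}=0=m_{ab}+\la_dn_{ab}$, all eigenvalues of $S$ have a common value $\la$. Then $n_{ab}=n$ and $m_{ab}=-\la n$, so $uM$ has the eigenvalue $-3\la n^2/2\neq0$. This is a contradiction.

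3. Here $\gamma_{ab}=n_{ab}=b_1$. The factors of $\DD$ are $-3b_1^4$ and $-4b_1^2\la_a\la_b\la_c(\la_a^{-1}+\la_b^{-1}+\la_c^{-1})$, which are nonzero when the eigenvalues have positive real parts. With $u=b_1e/2$, Eq.~(\ref{e:cod}) gives $P=eM$, that is $e^2(2b_0e+3b_1f)=0$. This fixes $S$, and the field equation makes $g$ an Einstein metric.

4. Sufficiency is Corollary~\ref{c:hyp}. Conversely, the field equation gives $R=C+b_0e^2/6+b_2f^2/2$ with $eC=0$, and $uR=uM$ becomes $fC=b_0e^2f/3$. Multiplying by $e$ gives $b_0U_1(S)=0$. Hence $b_0=0$ and $fC=0$.

The curvature is diagonal in the eigenframe, as in the theorem of Derdzi\'nski and Shen~\cite{DS}. Indeed, $Df=0$ implies $\tau_{f+te}R=0$ for every number $t$. Both $R$ and its product with $(S+t)\wedge(S+t)$ are then symmetric operators on bivectors, so the two operators commute. The eigenvalues $(\la_a+t)(\la_b+t)$ of the second are distinct for generic $t$.

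Thus $C=\sum_{a<b}c_{ab}\vep_a\vep_b$, and $eC=0$ says that $c_{ab}=c_{cd}$ and $c_{ab}+c_{ac}+c_{ad}=0$. Adding the components $abc$ and $abd$ of $fC=0$ and subtracting the other two gives
\be
(\la_a+\la_b-\la_c-\la_d)\,c_{ab}=0 .
\ee
For distinct eigenvalues at most one of the three brackets vanishes, so $C=0$. The equations $R=b_2f^2/2$ and $Df=0$ are the Gauss and Codazzi equations for $\Pi=\sqrt{|b_2|}\,S$. The fundamental theorem of hypersurfaces provides the local embedding.

\section{A partially massless background with $K\neq0$}
\label{a:wave}

We use anti--de Sitter waves of the type studied in Ref.~\cite{ABetal}. Let $b_2=-1$ and $b_0=b_1=b_3=0$. In coordinates $(x^+,x^-,x,z)$ with $\eta_{+-}=1$, take $f^a=dx^a/z$, so that $R_f=-f^2/2=M$. Set
\be
e=f+z\Phi\,\ell,\qquad \ell=f^+\theta_-,\qquad \Phi=\Phi(x^+,x,z).
\ee
Then $\ell^2=0$, and the covariant derivative of the reference metric gives $D_f\ell=-f^z\ell$. The torsion equation and the field equation become
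\be
K=-z^2(\partial_x\Phi\,\theta_x+\partial_z\Phi\,\theta_z)\,\ell,\qquad
E=e\,D_fK=-z^3(\partial_x^2\Phi+\partial_z^2\Phi)\,\vep_x\vep_z\ell .
\ee
Any $\Phi$ which is harmonic and nonconstant in $(x,z)$ thus gives a solution with $K\neq0$. All eigenvalues of $S$ equal one, so $\DD=0$.

Since $fK=eK$ and $T=\tau_eK$, we have $\Gamma(\chi)=b_2\tau_e(eK\chi)$. This vanishes because $eK\chi$ has degree five in $\theta$. Terms quadratic in $K$ vanish as well, so $B+u(M-R)=b_2f(M-R_f)=0$. Equations~(\ref{e:crit}) therefore hold with $\sfa=\sfc=0$, although $S$ is not a Codazzi tensor.

\end{document}
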